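\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mcc}{\textsc{Min Clique Cover}\xspace}
\newcommand{\out}{\operatorname{out}}
\newcommand{\inn}{\operatorname{inn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}

\title{Clique Cover in Circle and Polygon-Circle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partitioning a set of chords of a circle into the fewest pairwise crossing families, that is, \mcc on circle graphs, is NP-hard. The best known approximation ratio, due to Keil and Stewart [DAM'06], is logarithmic, and the logarithm is unavoidable as long as the solution is compared to the independence number $\alpha$.
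We give a deterministic polynomial-time algorithm with ratio $O(\log\log\alpha)$. It works for all intersection graphs of convex polygons inscribed in a circle, and it shows that their clique cover number is within a factor $O(\log\log\alpha)$ of its fractional relaxation.
The main step is to uncross a fractional cover into a set system of VC-dimension two. Long sequences of nested chords then come in so few types that a small sample of cliques meets nearly all of them.
Whether a constant ratio is possible remains open.
\end{abstract}

\section{Introduction}

On perfect graphs, a maximum clique, a maximum independent set, a minimum coloring, and a minimum cover of the vertices by cliques can all be computed in polynomial time~\cite{GLS}.
\emph{Circle graphs}, the intersection graphs of chords of a circle, are among the simplest geometric graphs which are not perfect, and on them the four problems split into two groups.
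The first two remain polynomial, as shown by Gavril~\cite{Gavril}, while coloring~\cite{GJMP} and covering by cliques~\cite{KS} are NP-hard.

This paper is about the last problem, \mcc.
We write $\theta(G)$ for the least number of cliques covering the vertices of $G$, and $\alpha(G)$ for the independence number.
The \emph{fractional clique cover number} $\theta^*(G)$ is the least total weight of a nonnegative weighting of the cliques in which every vertex receives weight at least~$1$.
Clearly $\alpha\leq\theta^*\leq\theta$.
The number of vertices is denoted by $n$, and $\log$ is the binary logarithm.

\paragraph*{Covering chords and polygons with cliques.}
\emph{Polygon-circle graphs} are the intersection graphs of convex polygons inscribed in a circle.
They include circle graphs, circular-arc graphs, and chordal graphs.
Kostochka and Kratochv\'il~\cite{KK} proved that they satisfy $\theta=O(\alpha\log\alpha)$, a bound which is asymptotically best possible.
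Keil and Stewart~\cite{KS} showed that \mcc is NP-hard on circle graphs, and gave an $O(\log n)$-approximation for the larger class of subtree filament graphs.
Shahrokhi~\cite{Shahrokhi} gave a general bound which unifies several results of this kind.

The logarithm comes from divide-and-conquer.
The objects met by one fixed chord induce a perfect graph, so they can be covered optimally, and one recurses on both sides of the chord.
There are $O(\log\alpha)$ levels, and each of them costs at most $\alpha$ cliques.
An optimal solution, however, may use the same cliques on all levels at once.
To our knowledge no ratio $o(\log n)$ was known, even for circle graphs.

The problem also arises in graph drawing.
A \emph{convex drawing} is a straight-line drawing with the vertices in convex position, and a \emph{thrackle} in it is a set of edges any two of which cross or share an endpoint.
The least number of thrackles partitioning the edges is the \emph{antithickness} of the drawing, studied by Dujmovi\'c and Wood~\cite{DW}.
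Its exact value is known for complete graphs~\cite{FJVW}.

\paragraph*{Our contributions.}
We improve the approximation ratio exponentially.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm which, given a set of convex polygons inscribed in a circle with intersection graph $G$, covers $G$ with
\[
O\bigl(\theta^*(G)\cdot\log\log(\alpha(G)+3)\bigr)
\]
cliques. In particular, \mcc has an $O(\log\log n)$-approximation on circle graphs.
\end{theorem}

Since the bound $\theta=O(\alpha\log\alpha)$ is tight, $\theta^*$ cannot be replaced by $\alpha$ in this statement.
Table~\ref{tab:results} lists the consequences.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Problem & Divide-and-conquer & This paper\\
\midrule
Clique cover, circle graphs & $O(\log\alpha)$ & $O(\log\log\alpha)$\\
Clique cover, polygon-circle graphs & $O(\log\alpha)$ & $O(\log\log\alpha)$\\
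Clique cover, chords of a convex $s$-gon & $O(\log s)$ & $O(\log\log s)$\\
Antithickness of a convex drawing & $O(\log n)$ & $O(\log\log n)$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios in deterministic polynomial time. All of them hold with respect to the fractional optimum.}
\label{tab:results}
\end{table}

Here is the idea, for chords.
We start from $N=O(k\theta^*)$ cliques covering every chord $k$ times, and keep each of them with probability $\mu/k$.
Making sure that every chord stays covered would call for $\mu=\Theta(\log n)$.
We take $\mu$ much smaller and hand the missed chords to divide-and-conquer, whose cost at each step is the length of a longest sequence of nested missed chords.
Short sequences are cheap.
A fixed sequence of length $\ell$ is missed with probability at most $e^{-\mu\ell}$, because its chords lie in disjoint sets of cliques.
What is needed is a good bound on the number of essentially different sequences.
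We show that the cliques can be uncrossed so that they define a set system of VC-dimension at most two (Lemma~\ref{lem:uncross}).
The number of sequences is then $(4+N/\ell)^{O(\ell)}$ (Lemma~\ref{lem:count}), regardless of the number of chords.
For the relevant lengths the ratio $N/\ell$ is polylogarithmic, so a doubly logarithmic $\mu$ suffices.

\paragraph*{Related techniques.}
Several ingredients have precedents.
Our \emph{profiles} are a variant of the staircases which describe cliques in recent maximum clique algorithms~\cite{MPS,KM}; see also Felsner, M\"uller, and Wernisch~\cite{FMW}.
The property obtained by uncrossing is the strong separation of Leclerc and Zelevinsky~\cite{LZ}.
Oversampling by a doubly logarithmic factor and repairing afterwards is how Aronov, Ezra, and Sharir~\cite{AES} build $\varepsilon$-nets for rectangles.
Thinning a multiple cover in rounds is the scheme of quasi-uniform sampling~\cite{Varadarajan,CGKS}.
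Those methods rely on a near-linear bound on the number of shallow cells, which we do not have.
We count nested sequences instead, and we repair with cliques that need not occur in the fractional solution.

\paragraph*{Geometric representation.}
A chord representation of a circle graph can be found in quadratic time~\cite{Spinrad}, so for circle graphs the algorithm needs only the graph.
Recognizing polygon-circle graphs is NP-complete~\cite{Pergel}, and there we assume that the cyclic order of the corners is given.
Chords and single points count as polygons.
We may assume that no two polygons share a corner.
Indeed, a corner common to $P_1,\dots,P_r$ can be replaced by $2r$ consecutive corners belonging to $P_1,\dots,P_r,P_1,\dots,P_r$ in this order, and this does not change the graph.

\section{Fractional covers}\label{sec:frac}

We cut the circle at some point and number the corners $1,\dots,m$.
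A polygon is identified with its set of corners, and an \emph{interval} is a nonempty set of consecutive integers in $[m]=\{1,\dots,m\}$.
The \emph{outer interval} of a polygon $P$ is $\out(P)=[\min P,\max P]$.
The \emph{gaps} of $P$ are the maximal intervals contained in $\out(P)\setminus P$.
Two polygons are non-adjacent if and only if their outer intervals are disjoint or one of them is contained in a gap of the other.

Let $\tau$ be the maximum number of pairwise disjoint outer intervals, so that
\[
\tau\leq\alpha\leq\theta^*,
\]
where from now on $\alpha=\alpha(G)$ and $\theta^*=\theta^*(G)$ refer to the input graph.
The usual greedy algorithm for intervals finds a set $X\subseteq[m]$ of $\tau$ points meeting every outer interval.

We first get rid of the polygons in which more than one gap matters.

\begin{lemma}\label{lem:reduce}
In polynomial time we can remove at most $2\tau$ cliques, and assign to each remaining polygon $P$ an interval $\inn(P)\subsetneq\out(P)$, so that two remaining polygons $P,Q$ are non-adjacent if and only if
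\begin{equation}\label{eq:nonadj}
\out(P)\cap\out(Q)=\emptyset,\quad\text{or}\quad\out(P)\subseteq\inn(Q),\quad\text{or}\quad\out(Q)\subseteq\inn(P).
\end{equation}
\end{lemma}

\begin{proof}
At most $\tau$ polygons have a corner in $X$; we remove them as one-vertex cliques.
Call the maximal intervals of $[m]\setminus X$ \emph{blocks}.
For a block $W$ lying between two points of $X$, consider the polygons with a corner in $W$, a corner to the left of $W$, and a corner to the right of $W$.
The outer interval of each of them contains $W$, and thus contains a corner of each of the others.
So they form a clique, which we remove.
There are fewer than $\tau$ such blocks.

A remaining polygon $P$ meets at most two blocks.
It meets at least two, since $\out(P)$ contains a point of $X$ which is not a corner of $P$.
Let $\inn(P)$ be the gap between its last corner in the first block and its first corner in the second.
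Every other gap of $P$ lies within a block, so it avoids $X$ and contains no polygon.
This gives~\eqref{eq:nonadj}.
\end{proof}

We call the remaining polygons \emph{trapezoids}, and write $P\prec Q$ if $\out(P)\subseteq\inn(Q)$.
This is a strict partial order, and chains and antichains always refer to it.
Consider a set of trapezoids whose outer intervals have a common point.
By~\eqref{eq:nonadj}, its cliques are exactly its antichains.
Hence it can be covered by as many cliques as the length of its longest chain, by repeatedly removing the minimal elements~\cite{Mirsky}.
It also induces a perfect graph, so a clique of maximum weight in it can be found in polynomial time~\cite{GLS}.
The outer intervals of any clique pairwise intersect, and therefore have a common point.
By trying all points, we can find a clique of maximum weight in any set of trapezoids.

The next lemma is the standard multiplicative weights argument; see for instance~\cite{Young}.

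\begin{lemma}\label{lem:multi}
For every integer $k\geq\log(n+1)$, we can find in time polynomial in $m$ and $k$ a sequence of at most $4k\theta^*$ cliques such that every trapezoid belongs to at least $k$ of them.
\end{lemma}

\begin{proof}
Give weight $1$ to every trapezoid.
While the total weight exceeds $2^{-k}$, select a clique of maximum weight and halve the weights of its members.
At the end, every trapezoid has been selected at least $k$ times.
Averaging over an optimal fractional cover shows that each selected clique carries at least a $1/\theta^*$ fraction of the total weight.
If there are $N\geq1$ steps, then the total weight before the last one is larger than $2^{-k}$ and at most $2^ke^{-(N-1)/(2\theta^*)}$.
Thus $N\leq1+(4\ln2)k\theta^*\leq4k\theta^*$.
\end{proof}

In order to exchange parts of cliques, we describe them differently.
A \emph{profile} is a pair $(p,\cL)$, where $p\in[m]$ and $\cL$ is a possibly empty family of intervals such that
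\begin{itemize}
\item every interval of $\cL$ contains $p$, and
\item $\cL$ is \emph{upward closed}: every interval containing a member of $\cL$ is in $\cL$.
\end{itemize}
The profile \emph{covers} a trapezoid $P$ if $\out(P)\in\cL$ and $\inn(P)\notin\cL$.

\begin{lemma}\label{lem:profile}
The trapezoids covered by a profile form a clique.
Conversely, for every clique of trapezoids we can compute in polynomial time a profile covering all its members.
\end{lemma}

\begin{proof}
If $(p,\cL)$ covers $P$ and $Q$, then both outer intervals contain $p$.
Moreover $P\prec Q$ would imply $\inn(Q)\in\cL$, and symmetrically for $Q\prec P$.
So $P$ and $Q$ are adjacent.

Given a clique $K$, let $p$ be a common point of its outer intervals, and let $\cL$ consist of the intervals containing $\out(Q)$ for some $Q\in K$.
For $P\in K$ we have $\out(P)\in\cL$.
If $\inn(P)$ were in $\cL$, then $Q\prec P$ for some $Q\in K$, which is impossible.
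\end{proof}

A \emph{system} is a sequence of profiles $(p_1,\cL_1),\dots,(p_N,\cL_N)$ with $p_1\leq\dots\leq p_N$.
The \emph{trace} of an interval $J$ is
\[
B(J)=\{i\in[N]: J\in\cL_i\}.
\]
Note that $J\subseteq J'$ implies $B(J)\subseteq B(J')$.
A trapezoid $P$ is covered exactly by the profiles with indices in $B(\out(P))\setminus B(\inn(P))$.
Their number is $|B(\out(P))|-|B(\inn(P))|$, which depends only on the \emph{sizes} of the traces.
We are therefore free to change the traces as long as we keep their sizes.

Recall that a family of sets has \emph{VC-dimension at most two} if there is no three-element set all of whose eight subsets arise as its intersections with members of the family.
We call a system \emph{uncrossed} if its family of traces has VC-dimension at most two.
Deleting profiles from an uncrossed system leaves it uncrossed.

\begin{lemma}\label{lem:uncross}
Every system can be turned, in polynomial time, into an uncrossed system with the same number of profiles which covers each trapezoid the same number of times.
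\end{lemma}

\begin{proof}
For $i<j$, consider the graph on $\cL_i\setminus\cL_j$ in which two intervals are joined if one contains the other.
Suppose that it has a connected component $\cD$ all of whose intervals contain $p_j$.
We then \emph{move} $\cD$, that is, we replace $\cL_i$ by $\cL_i\setminus\cD$ and $\cL_j$ by $\cL_j\cup\cD$.

Both new families are upward closed.
To see this, let $J\subseteq J'$.
If $J\in\cD$, then $J'\in\cL_i$, so either $J'\in\cL_j$, or $J'\in\cL_i\setminus\cL_j$ and then $J'\in\cD$.
This deals with $\cL_j\cup\cD$.
If $J\in\cL_i$ and $J'\in\cD$, then $J'\notin\cL_j$, hence $J\notin\cL_j$, and so $J\in\cD$.
This deals with $\cL_i\setminus\cD$.
Thus a move produces a system, and it does not change the size of any trace.
It increases the integer $\sum_i i\,|\cL_i|$, which is at most $N^2m^2$.
So after polynomially many moves no further move is possible.

We claim that in the final system,
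\begin{equation}\label{eq:sep}
\text{if } i<j,\quad J\in\cL_i\setminus\cL_j,\quad J'\in\cL_j\setminus\cL_i,\quad\text{then } \max J<\max J'.
\end{equation}
As both families are upward closed, no interval $I\in\cL_i\setminus\cL_j$ contains $J'$ or is contained in $J'$.
So either both endpoints of $I$ are smaller than the corresponding endpoints of $J'$, and we call $I$ \emph{left}, or both are larger, and we call $I$ \emph{right}.
A left interval and a right interval are never nested.
Hence the component of $J$ consists only of left intervals or only of right intervals.
It cannot be moved, so it has a member $I$ with $p_j\notin I$.
Since $p_i\in I$ and $p_i\leq p_j$, we get $\max I<p_j\leq\max J'$.
Thus $I$ is left, and so is $J$.
This proves~\eqref{eq:sep}.

Now let $a<b<c$, and suppose that $B(J)\cap\{a,b,c\}=\{a,c\}$ and $B(J')\cap\{a,b,c\}=\{b\}$.
Applying~\eqref{eq:sep} to $a<b$ gives $\max J<\max J'$, and applying it to $b<c$ gives $\max J'<\max J$.
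This contradiction shows that the system is uncrossed.
\end{proof}

\section{Rounding}\label{sec:round}

A chain of trapezoids gives a nested sequence of traces, and we want to count such sequences.
We use the following case of the Sauer--Shelah lemma.

\begin{theorem}[Sauer~\cite{Sauer}]\label{thm:sauer}
A family of subsets of an $s$-element set with VC-dimension at most two has at most $1+s+\binom s2\leq(1+s)^2$ members.
\end{theorem}

Choosing the sets of a sequence one by one would cost a factor polynomial in $s$ for each of them.
Choosing them by bisection is much cheaper.

\begin{lemma}\label{lem:count}
Consider a family of subsets of an $s$-element set with VC-dimension at most two, and let $\ell\in\{1,2,4,\dots\}$.
The family has at most $(4+s/\ell)^{8\ell}$ sequences of members $A_1\subseteq A_2\subseteq\dots\subseteq A_{2\ell}$.
\end{lemma}

\begin{proof}
For an integer $a\geq0$ and a real $s\geq0$, let
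\[
f_a(s)=\prod_{i=0}^{a-1}\Bigl(1+\frac s{2^i}\Bigr)^{2^{i+1}}.
\]
We show by induction on $a$ that every family as in the statement has at most $f_a(s)$ nested sequences of length $2^a-1$.
This is trivial for $a=0$.
For $a\geq1$, there are at most $(1+s)^2$ choices for the middle set $A$, by Theorem~\ref{thm:sauer}.
The earlier sets are subsets of $A$.
The later sets contain $A$, so they are determined by their intersections with the complement of $A$.
Restricting a family to a subset does not increase its VC-dimension.
So for a fixed $A$ the number of sequences is at most
\[
f_{a-1}(|A|)\,f_{a-1}(s-|A|)\leq f_{a-1}(s/2)^2,
\]
where the inequality holds because $\ln f_{a-1}$ is concave.
Since $(1+s)^2f_{a-1}(s/2)^2=f_a(s)$, the induction is complete.

Now take $a$ with $2^a=4\ell$.
A sequence of length $2\ell$ extends to one of length $4\ell-1$ by repeating its last set, so it suffices to bound $f_a(s)$.
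We have $1+s/2^i\leq2^{a-i}(1+s/2^a)$ for $i<a$, while
\[
\sum_{i<a}2^{i+1}\leq8\ell\qquad\text{and}\qquad\sum_{i<a}(a-i)2^{i+1}\leq16\ell.
\]
Therefore $f_a(s)\leq2^{16\ell}(1+s/(4\ell))^{8\ell}=(4+s/\ell)^{8\ell}$.
\end{proof}

Next we set up the divide-and-conquer.
Arrange the points of $X$ in a binary search tree with
\[
h=\lceil\log(\tau+1)\rceil
\]
levels.
For $x\in X$, let $R_x$ be the maximal interval which contains $x$ and no proper ancestor of $x$.
Two nodes on the same level are separated by their lowest common ancestor, so their intervals are disjoint.
Hence every point of $[m]$ lies in at most $h$ of the intervals $R_x$.
We assign each trapezoid $P$ to a node $x\in X\cap\out(P)$ closest to the root.
Then $x\in\out(P)\subseteq R_x$.

The following lemma lowers the multiplicity of a cover from $k$ to $k'$.
The ratio between size and multiplicity barely grows, and the trapezoids left behind need only few cliques.
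The point is that condition~\eqref{eq:cond} involves neither the number of trapezoids nor the number of profiles.

\begin{lemma}\label{lem:thin}
Let $k,k'$ be positive integers with $k\geq2k'$, and let $\eta\in(0,1/2]$ be a rational such that
\begin{equation}\label{eq:cond}
\eta^2k'\geq20\ln(4+kh/\eta).
\end{equation}
Suppose that an uncrossed system of $N$ profiles covers every member of a set $\cT$ of trapezoids at least $k$ times.
Then we can find, in deterministic polynomial time,
\begin{itemize}
\item a subsystem of $N'$ profiles with $N'/k'\leq(1+4\eta)N/k$, and
\item at most $4\eta N/k$ cliques, which together contain every member of $\cT$ that the subsystem covers fewer than $k'$ times.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu=k'/(1-\eta)$ and $M=kh/\eta$, and note that $k'\leq\mu\leq k$.
Form a set $S\subseteq[N]$ by taking each index independently with probability $\mu/k$.
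Call a trapezoid \emph{deficient} if it is covered by fewer than $k'$ profiles with indices in $S$.

For $x\in X$, let $\cT_x$ be the set of members of $\cT$ assigned to $x$, and let $L_x$ be the length of a longest chain of deficient trapezoids in $\cT_x$.
All outer intervals in $\cT_x$ contain $x$.
So the deficient members of $\cT$ can be covered, in polynomial time, by $\sum_xL_x$ cliques.

Let $U_x=\{i:p_i\in R_x\}$ and $N_x=|U_x|$, so that $\sum_xN_x\leq hN$.
For $P\in\cT_x$ we have $\out(P)\subseteq R_x$, and thus $B(\out(P))\subseteq U_x$.
Let $\ell_x$ be the least element of $\{1,2,4,\dots\}$ which is at least $N_x/M$.
Then
\begin{equation}\label{eq:ell}
N_x/\ell_x\leq M\qquad\text{and}\qquad\ell_x-1\leq2N_x/M.
\end{equation}

\smallskip\noindent\emph{Long chains.}
The \emph{type} of a trapezoid $P$ is the pair $(B(\inn(P)),B(\out(P)))$.
A \emph{ladder} at $x$ is a sequence $(A_1,A_1'),\dots,(A_{\ell_x},A'_{\ell_x})$ of types of members of $\cT_x$ with $A'_r\subseteq A_{r+1}$ for all $r<\ell_x$.
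The types along any chain of length $\ell_x$ in $\cT_x$ form a ladder.
A ladder is a nested sequence of $2\ell_x$ traces contained in $U_x$.
By Lemma~\ref{lem:count} and~\eqref{eq:ell}, there are at most $(4+M)^{8\ell_x}$ ladders at $x$.

Give a type $(A,A')$ the random weight
\[
w(A,A')=(1-\eta)^{|S\cap(A'\setminus A)|-k'}.
\]
The weight of a ladder is the product of the weights of its types, and $Z_x$ denotes the total weight of the ladders at $x$.
The type of a deficient trapezoid has weight at least $1$.
Hence $L_x\geq\ell_x$ implies $Z_x\geq1$.
Also $L_x\leq N_x/k$ always holds, since the members of a chain are covered by pairwise disjoint subsets of $U_x$, each of size at least $k$.
So in all cases $L_x\leq\ell_x-1+(N_x/k)Z_x$.
Setting $Y=\sum_x(N_x/k)Z_x$ and using~\eqref{eq:ell}, we obtain
\begin{equation}\label{eq:repair}
\sum_xL_x\leq\frac{2hN}M+Y=\frac{2\eta N}k+Y.
\end{equation}

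\smallskip\noindent\emph{Expected values.}
The type $(A,A')$ of a member of $\cT$ satisfies $|A'\setminus A|\geq k$.
Using the inequality $(1-\eta)\ln(1-\eta)\geq-\eta+\eta^2/2$, and then~\eqref{eq:cond}, we get
\[
\E\,w(A,A')\leq\Bigl(1-\frac{\eta\mu}k\Bigr)^k(1-\eta)^{-k'}
\leq e^{-\eta\mu}(1-\eta)^{-(1-\eta)\mu}\leq e^{-\eta^2\mu/2}\leq(4+M)^{-10}.
\]
The sets $A'_r\setminus A_r$ of a ladder are pairwise disjoint, so the weights of its types are independent.
Consequently
\[
\E Z_x\leq(4+M)^{8\ell_x-10\ell_x}\leq M^{-2}
\qquad\text{and}\qquad
\E Y\leq\frac{hN}{kM^2}\leq\frac{\eta^2N}k.
\]
Let $\Phi=|S|/\mu+Y/\eta$.
Then $\E\Phi\leq(1+\eta)N/k$.
Any outcome with $\Phi\leq(1+\eta)N/k$ satisfies
\[
\frac{|S|}{k'}\leq\frac{1+\eta}{1-\eta}\cdot\frac Nk\leq(1+4\eta)\frac Nk
\qquad\text{and}\qquad
Y\leq\frac{2\eta N}k.
\]
By~\eqref{eq:repair}, such an outcome has both required properties.

\smallskip\noindent\emph{Derandomization.}
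We use the method of conditional expectations~\cite{Raghavan}: decide the indices one at a time, never letting the conditional expectation of $\Phi$ increase.
It remains to evaluate this expectation after some indices have been decided.
The conditional expectation of the weight of a type is an explicit product.
By disjointness, the conditional expectation of the weight of a ladder is the product of those of its types.
The ladders at $x$ are the paths with $\ell_x$ vertices in an acyclic digraph whose vertices are the at most $n$ types occurring in $\cT_x$.
So the sum over all ladders is computed by dynamic programming on the length of the path and its last vertex.
All numbers involved are rationals of polynomial bit length.
\end{proof}

We now prove Theorem~\ref{thm:main} in a slightly stronger form, with $\tau\leq\alpha$ in place of $\alpha$.

\begin{theorem}\label{thm:tau}
A cover of $G$ by $O(\theta^*\log\log(\tau+3))$ cliques can be computed from the polygons in deterministic polynomial time.
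\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reduce}, at the cost of at most $2\tau\leq2\theta^*$ cliques, and let $\cT$ be the set of trapezoids.
Put $t_0=\max\{7,\lceil\log_{16}h\rceil\}$ and $k_0=16^{t_0}$, so that $h\leq k_0\leq16^7h$.
Let $t_1\geq t_0$ be the least integer with $16^{t_1}\geq\log(n+1)$.
Lemmas~\ref{lem:multi}, \ref{lem:profile}, and~\ref{lem:uncross} give an uncrossed system of $N$ profiles which covers every member of $\cT$ at least $k=16^{t_1}$ times, with $N/k\leq4\theta^*$.
Since $k=O(\log(n+1))$, this takes polynomial time.

For $t=t_1,t_1-1,\dots,t_0+1$, apply Lemma~\ref{lem:thin} with
\[
k=16^t,\qquad k'=16^{t-1},\qquad\eta=2^{-t}.
\]
Add the resulting cliques to the solution, delete their members from $\cT$, and continue with the subsystem, which is still uncrossed.
Condition~\eqref{eq:cond} holds, because $t\geq8$ and $h\leq16^t$ give
\[
\eta^2k'=4^{t-2}\geq140t\geq20\ln(4+512^t)\geq20\ln(4+kh/\eta).
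\]
The values of $\eta$ sum to at most $2^{-7}$.
Hence the ratio $N/k$ never exceeds $4\theta^*e^{1/32}\leq5\theta^*$, and these rounds add at most $4\cdot2^{-7}\cdot5\theta^*\leq\theta^*$ cliques in total.

Finally, apply Lemma~\ref{lem:thin} once more, with
\[
k=k_0,\qquad k'=\lceil80\ln(4+2k_0h)\rceil,\qquad\eta=1/2.
\]
Condition~\eqref{eq:cond} holds by the choice of $k'$, and $2k'\leq k_0$ holds because $h\leq k_0$ and $k_0\geq16^7$.
We obtain at most $10\theta^*$ cliques and at most $15k'\theta^*$ profiles, which together cover what is left of $\cT$.
By Lemma~\ref{lem:profile}, each of these profiles gives one clique.

Altogether we have used at most $(13+15k')\theta^*$ cliques.
Since $k_0\leq16^7h$, we have $k'=O(\log(h+1))=O(\log\log(\tau+3))$.
\end{proof}

The last two rows of Table~\ref{tab:results} follow.

\begin{corollary}
In deterministic polynomial time, one can approximate
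\begin{itemize}
\item \mcc within $O(\log\log s)$, for the intersection graph of given chords of a convex $s$-gon, each joining interior points of two different sides;
\item the antithickness of a convex drawing with $n$ vertices within $O(\log\log n)$.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases the intersections depend only on the cyclic order of the endpoints, so we may place the endpoints on a circle.
In the first case, cut the circle at a vertex of the $s$-gon.
Each chord has one of the other $s-1$ vertices between its endpoints, so $\tau\leq s-1$.
In the second case, the thrackles are exactly the cliques of the intersection graph of the closed edges, and this graph has independence number at most $n/2$.
\end{proof}

\section{Perspectives}

We have shown that the logarithmic ratio for \mcc on circle and polygon-circle graphs can be replaced by a doubly logarithmic one.
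We have not obtained a constant ratio, and we prove no matching lower bound.

The main remaining question is whether $\theta=O(\theta^*)$ holds for circle graphs.
Our loss occurs in one place, the last application of Lemma~\ref{lem:thin}.
There the missed trapezoids are covered separately on each of the $h$ levels of the tree, so their chains must be about $h$ times shorter than the trivial bound, and this forces $k'$ to be of order $\log h$.
A better ratio would seem to require repairing cliques which themselves serve many levels.

Keil and Stewart's algorithm applies to all subtree filament graphs.
Already for interval filament graphs, the order $\prec$ is no longer determined by the endpoints of intervals, and the proof of~\eqref{eq:sep} breaks down.
Is a ratio $o(\log n)$ possible for these classes?

\end{document}
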